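\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uz}{\underline{z}}
\newcommand{\one}{\mathbf{1}}
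\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\wick}[1]{{:}#1{:}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\Norm}{\lVert}{\rVert}
\newcommand{\prsc}[2]{\langle #1,#2\rangle}
\newcommand{\hyp}[2]{\textup{(\textbf{#1}($#2$))}}

\title{Zeros and critical points of Gaussian fields:\\ a spectral criterion for cumulants asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f:\R^d\to\R^k$ be a stationary Gaussian field. Ancona, Gass, Letendre and Stecconi proved that the $p$-th cumulant of the volume of $f^{-1}(0)$ in a domain of size $R$, divided by $R^d$, has a limit, provided the multijets of $f$ are non-degenerate and its correlations are dominated by a function in $L^{p/(p-1)}$. For smooth fields we remove both hypotheses: it is enough that $f(0)$ be non-degenerate and that $(f,Df)$ have a spectral density in $L^p$. We prove converse statements showing that this condition is optimal, and we obtain a sharp upper bound for the cumulants of any smooth field whose covariance tends to $0$. Critical points are included. For families of fields with a local scaling limit, we replace the $L^{p/(p-1)}$ condition by a weaker one on the eigenvalues of the covariance operator. Finally, we determine the exact asymptotics of all the cumulants of order $p\geq3$ of the nodal length of Berry's random plane wave, which are of order $R^p$.
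\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A spectral criterion for stationary fields}

Let $1\leq k\leq d$ and let $Z$ be the zero set of a centered stationary Gaussian field $f:\R^d\to\R^k$. We write $\prsc{Z}{\phi}$ for the integral of $\phi$ over $Z$ against the $(d-k)$-dimensional Hausdorff measure. When $f=\nabla h$, this is a sum over the critical points of $h$. We denote by $\kappa_R(\phi_1,\dots,\phi_p)$ the joint cumulant of the variables $\prsc{Z}{\phi_i(\cdot/R)}$, and by $\kappa_{p,R}(f,\cB)$ the $p$-th cumulant of $\Vol_{d-k}(Z\cap R\cB)$. The mean volume of $Z$ in a unit cube is $\gamma_1(f)$.

Ancona, Gass, Letendre and Stecconi~\cite[Thm.~1.7 and~1.8]{AGLS} proved that
\begin{equation}
\label{eq: limit}
R^{-d}\kappa_R(\phi_1,\dots,\phi_p)\xrightarrow[R\to+\infty]{}\gamma_p(f)\int\prod_{i=1}^p\phi_i(x)\dx x
\end{equation}
for some constant $\gamma_p(f)$, under two main assumptions. The multijets of $f$ of order $2p-1$ must be non-degenerate, and the covariances of its derivatives up to that order must be dominated by a function in $L^{p/(p-1)}$. Our aim is to find the condition that actually governs~\eqref{eq: limit}.

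The covariance $r(x)=\Cov(f(x),f(0))$ is the Fourier transform of a matrix-valued measure. Let $\mu_0$ be the trace of this measure, so that $\Tr r(x)=\int e^{i\prsc{x}{\xi}}\dx\mu_0(\xi)$. We set $\mu_q=(1+\Norm{\xi}^2)^q\mu_0$ and $\mu=\mu_1$. Thus $\mu$ is the trace of the spectral measure of $(f,Df)$. We write $\mu\in L^p$ if $\mu$ has a density in $L^p(\R^d)$. For a finite measure $\lambda$ on $\R^d$, let
\begin{equation*}
T_p(\lambda,R)=\sum_Q\big(R^d\lambda(Q)\big)^p,
\end{equation*}
where $Q$ runs over the cubes $R^{-1}(n+[0,1)^d)$, $n\in\Z^d$. For $p\geq2$, the ratio $T_p(\mu,R)/R^d$ is bounded if $\mu\in L^p$ and tends to infinity otherwise, see Lemma~\ref{lem: T}.

\begin{thm}[Cumulants asymptotics, stationary case]
\label{thm: stationary}
Let $f:\R^d\to\R^k$ be a $\cC^\infty$ centered stationary Gaussian field such that $f(0)$ is non-degenerate. Let $p\geq2$ and let $\phi_1,\dots,\phi_p$ be bounded Borel functions with compact support.
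\begin{enumerate}
\item If $\mu\in L^p$, then~\eqref{eq: limit} holds for some $\gamma_p(f)\in\R$ depending only on the distribution of $f$.
\item If $r$ tends to $0$ at infinity, then $\kappa_R(\phi_1,\dots,\phi_p)=O\big(T_p(\mu,R)\big)$.
\end{enumerate}
\end{thm}

Nothing is assumed on the joint non-degeneracy of the derivatives of $f$, nor of its values at several points. In particular, gradient fields need no separate statement. The next result shows that the condition $\mu\in L^p$ and the bound $T_p(\mu,R)$ are both optimal. The notation $\asymp$ means that the ratio of the two sides stays between positive constants for large $R$.

\begin{thm}[Optimality]
\label{thm: converse}
Let $f$ and $p$ be as in Theorem~\ref{thm: stationary}, and let $\cB$ be a bounded Borel set of positive measure.
\begin{enumerate}
\item Assume that $f(0)$ and $D_0f$ are independent, that $\gamma_1(f)>0$, and that $\mu$ has a density which is $L^p$ outside every neighborhood of $0$. If $\mu\notin L^p$, then $(-1)^p\kappa_{p,R}(f,\cB)\asymp T_p(\mu,R)$. Hence, for such fields, \eqref{eq: limit} holds if and only if $\mu\in L^p$.
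\item Assume that $k=1$, $d\geq2$, $\nabla f(0)$ is non-degenerate and $p$ is even. Then $\mu\in L^p$ if and only if $\kappa_{2,R}(f\circ S,\cB)$ and $\kappa_{p,R}(f\circ S,\cB)$ are $O(R^d)$ for every $S\in GL_d(\R)$.
\end{enumerate}
\end{thm}

\begin{rem}
\label{rem: power}
The independence in Item~1 holds for scalar fields, for gradient fields and for fields with independent components. If moreover $\gamma_1(f)>0$ and the density of $\mu$ is bounded away from the origin and comparable to $\Norm{\xi}^{-a}$ near it, then $(-1)^p\kappa_{p,R}$ is of order $R^d\log R$ when $ap=d$, and of order $R^{ap}$ when $ap>d$. The linear changes of variables in Item~2 cannot be left out. Indeed, the nodal volume of the Berry field in a ball of $\R^3$ has variance $O(R^3)$, see~\cite{Gas25}, although $\mu$ is singular.
\end{rem}

\subsection{Cumulants asymptotics for families of fields}

We now turn to the general framework of~\cite{AGLS}. Fix a convex open set $U\subset\R^d$, a non-empty open set $\Omega$ whose distance to $\R^d\setminus U$ is positive, and centered Gaussian fields $f_R:RU\to\R^k$, where $R$ ranges over an unbounded subset of $(0,+\infty)$. Here $\kappa_R$ refers to the zero set of $f_R$; it equals $R^{pd}\kappa(\nu_R)$ in the notation of~\cite{AGLS}. We write $j^qf=(\partial^\alpha f)_{|\alpha|\leq q}$ and $g_\omega(x)=\sup_{\Norm{y}\leq\omega}g(x+y)$. The hypotheses of~\cite{AGLS} read as follows.

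\begin{description}
\item[Regularity (Reg$(q)$).] The stationary field $f$ and the fields $f_R$ are $\cC^q$.
\item[Non-degeneracy (ND$(q)$).] Whenever the points $x_i$ are distinct and the positive integers $m_i$ add up to $q+1$, the vector $(j^{m_i-1}f(x_i))_i$ is non-degenerate. In the variant \hyp{$\nabla$-ND}{q}, all the fields are gradients, $f=\nabla h$, and this is required of $(\partial^\alpha h(x_i))_{i,\,0<|\alpha|\leq m_i}$ instead.
\item[Scaling limit (ScL$(q)$).] The covariance kernel of $j^qf_R(Rx+\cdot)$ tends to that of $j^qf$, uniformly on compact sets and uniformly in $x\in\Omega$.
\item[Decay of correlations (DC$(q,s)$).] For all $R$, we have $\Norm{\Cov(j^qf_R(x),j^qf_R(y))}\leq g(x-y)$, where $g$ is even, bounded, tends to $0$ at infinity, and $g_\omega\in L^s(\R^d)$ for some $\omega>0$.
\end{description}

Given a Borel set $E\subset RU$ of finite positive measure, let $C^q_{R,E}$ be the non-negative operator with kernel $\Cov(j^qf_R(x),j^qf_R(y))$, acting on square-integrable vector-valued functions on $E$. Our substitute for the integrability of the spectral density is the following, where $t\in[1,+\infty)$.

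\begin{description}
\item[Spectral integrability (Sp$(q,t)$).] We have
\begin{equation*}
\lim_{K\to+\infty}\ \sup_{R,E}\ \frac{1}{\Vol(E)}\Tr\big(C^q_{R,E}-K\big)_+^t=0.
\end{equation*}
\end{description}

\begin{thm}[Cumulants asymptotics for families]
\label{thm: families}
Let $p\geq2$ and $q=2p-1$. Assume \hyp{Reg}{q}, \hyp{ScL}{q}, either \hyp{ND}{q} or \hyp{$\nabla$-ND}{q}, and \hyp{DC}{q,s} for some $s\in[1,+\infty)$. Let $\phi_1,\dots,\phi_p\in L^1(\Omega)\cap L^\infty(\Omega)$.
\begin{enumerate}
\item If \hyp{Sp}{q,t} holds for some $t\in[1,p)$, then $\kappa_R(\phi_1,\dots,\phi_p)=o(R^{pd/t})$.
\item If \hyp{Sp}{q,p} holds, then $\kappa_R(\phi_1,\dots,\phi_p)=O(R^d)$. If in addition $s\leq2$, then~\eqref{eq: limit} holds, and $\gamma_p(f)$ depends only on the distribution of $f$.
\end{enumerate}
\end{thm}

For $t\geq2$, Hypothesis \hyp{DC}{q,\frac{t}{t-1}} implies \hyp{Sp}{q,t}, see Lemma~\ref{lem: operators}. Hence the cases $t=2$ and $t=p$ of Theorem~\ref{thm: families} contain the two asymptotic estimates of~\cite[Thm.~1.7 and~1.8]{AGLS}. By Remark~\ref{rem: power} and Lemma~\ref{lem: operators}, the exponent $pd/t$ cannot be lowered for any $t$.

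\subsection{The Berry field}

The planar Berry field $f_{\mathrm{Ber}}:\R^2\to\R$ has covariance $J_0(\Norm{x})$. It satisfies $\Delta f_{\mathrm{Ber}}=-f_{\mathrm{Ber}}$, and it is singled out in~\cite[Sect.~1.4]{AGLS} as an example that the results of that paper do not cover. Theorem~\ref{thm: stationary} gives $\kappa_{p,R}=O(R^{p+1})$. Because of a cancellation in the second Wiener chaos the true order is smaller, and our method identifies it.

\begin{thm}[Cumulants of Berry's nodal length]
\label{thm: Berry}
Let $\cB\subset\R^2$ be a bounded Lipschitz domain and $p\geq3$. Then
\begin{equation*}
R^{-p}\kappa_{p,R}(f_{\mathrm{Ber}},\cB)\xrightarrow[R\to+\infty]{}\frac{(p-1)!}{2}\left(\frac{-1}{8\sqrt2\,\pi}\right)^p\int_{\cB^p}\prod_{i=1}^p\frac{\cos(2\alpha_i)}{\Norm{x_{i+1}-x_i}}\dx x_1\cdots\dx x_p,
\end{equation*}
where $x_{p+1}=x_1$ and $\alpha_i$ is the angle at $x_i$ of the closed polygon $x_1\cdots x_p$. The integral converges absolutely and is positive.
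\end{thm}

For smooth convex $\cB$, the variance is equivalent to $\frac{\Vol(\cB)}{256\pi}R^2\log R$ and a Central Limit Theorem holds~\cite{Ber02,NPR19}. Theorem~\ref{thm: Berry} shows that all the moments converge in this theorem, and that the $p$-th standardized cumulant is exactly of order $(\log R)^{-p/2}$, with sign $(-1)^p$.

\subsection{Discussion of the hypotheses and related work}

The condition $\mu\in L^p$ takes the oscillations of $r$ into account, which a dominating function cannot do. For instance, let $\mu_0$ be the uniform measure on a ball. Then $r\in L^{p/(p-1)}$ only if $p(d-1)<2d$, which excludes every $p\geq3$ when $d\geq3$, whereas $\mu\in L^p$ for all $p$. Theorem~\ref{thm: stationary} also applies to fields that violate \hyp{ND}{1}, such as divergence-free fields or $(h,\partial_1h)$. If $\mu\in L^2$, then $\sup_Q\mu(Q)=o(R^{-d/2})$, so that $T_p(\mu,R)=o(R^{pd/2})$ for $p\geq3$. Thus the Central Limit Theorem of~\cite[Thm.~1.5]{AGLS} holds, with convergence of all moments, for any smooth field such that $f(0)$ is non-degenerate and $\mu\in L^2$.

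The results of~\cite{AGLS} extend the one-dimensional ones of~\cite{AL21,Gas23}, and were used in~\cite{GP25} to prove a functional limit theorem. Spectral criteria for the variance and for the Central Limit Theorem are due to Gass~\cite{Gas25}. His work also explains the role of the quadric on which the symbol of the second chaos vanishes, which is behind Theorem~\ref{thm: converse}.2. The finiteness of local moments is studied in~\cite{AADLM,AL25,GS24}. For polynomial functionals, the idea of controlling cumulants by $L^p$-norms of the spectral density goes back to Avram and Brown~\cite{AB89}, see also~\cite{Avr92,ALS10}. The dominance of the lowest chaos under long-range dependence is classical~\cite{DM79}. For random waves, fourth cumulants of individual chaotic components are estimated in~\cite{MW14}. Other borrowed ideas are credited where they are used.

Let us also say what is not proved here. Theorem~\ref{thm: families} keeps the regularity and non-degeneracy assumptions of~\cite{AGLS}, and it uses the local estimates of that paper. We obtain $\gamma_p(f)$ as a limit of truncated integrals, and we do not claim that the cumulant Kac--Rice density is integrable. The necessity of $\mu\in L^p$ is only established in the two situations of Theorem~\ref{thm: converse}.

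\subsection{Strategy of proof and organization of the paper}

The proof has two main ingredients. The first one is an exact identity, proved in Section~\ref{sec: reduction}. Up to order $p$, the cumulants of the nodal measure are sums of cumulants of even polynomials of bounded degree in the field. These polynomials are attached to tuples of points, and they are very small unless the points are close to one another. Since the identity is exact, the oscillations of the covariance are preserved. The local information needed to use it is gathered in Section~\ref{sec: local}, where a division theorem for analytic functions takes the place of the non-degeneracy hypothesis.

Cumulants of even polynomials are sums over $2$-edge-connected graphs. The second ingredient, proved in Section~\ref{sec: graphs}, bounds the contribution of any such graph with $m$ vertices by the trace of the $m$-th power of a covariance operator. We estimate these traces in Section~\ref{sec: operators} and deduce Theorems~\ref{thm: stationary} and~\ref{thm: families} in Section~\ref{sec: main}. Theorems~\ref{thm: converse} and~\ref{thm: Berry} are proved in Sections~\ref{sec: converse} and~\ref{sec: Berry}, by identifying the dominant graphs.

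\section{Local moments and local coordinates}
\label{sec: local}

This section contains the estimates that concern nearby points. We fix $p\geq2$ and treat two settings in parallel.
\begin{description}
\item[(F)] The common hypotheses of Theorem~\ref{thm: families} hold, $q=2p-1$, and $R$ is large enough. The function $g$ and the exponent $s$ are those of \hyp{DC}{q,s}.
\item[(S)] The field $f$ is as in Theorem~\ref{thm: stationary} and $r$ tends to $0$ at infinity. We let $f_R=f$, $\Omega=U=\R^d$ and $R\geq2$. The integer $q$ is given by Proposition~\ref{prop: coordinates} below, $g(x)=\Norm{\Cov(j^qf(x),j^qf(0))}$ and $s=2p+5$.
\end{description}
We denote by $\cH$ the Gaussian Hilbert space spanned by $f_R$, by $\B$ a unit ball, and by $\cP_B$ the set of partitions of $B$. Given $\epsilon\in(0,1]$, a non-empty $B\subset\{1,\dots,p\}$ and $\ux\in(R\Omega)^B$, let
\begin{equation*}
G(x)=\frac{\one_{\Norm{f_R(x)}\leq\epsilon}}{\Vol_k(\epsilon\B)}\Jac(D_xf_R),\qquad G_B=\prod_{b\in B}G(x_b),\qquad\rho_B(\ux)=\E[G_B],
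\end{equation*}
where $\Jac(L)=\det(LL^*)^{1/2}$, and let $\cF_B(\ux)$ be the joint cumulant of $(G(x_b))_{b\in B}$. The constants $C$ and $c$ never depend on $R$, $\epsilon$ or $\ux$.

\subsection{Local estimates for non-degenerate families}

If $(f_R(x_b))_{b\in B}$ is non-degenerate, then $\rho_B(\ux)$ and $\cF_B(\ux)$ converge as $\epsilon\to0$ to the Kac--Rice densities for moments and for cumulants. We refer to these limits as the case $\epsilon=0$. In setting~(F) we will always end up with $\epsilon=0$, whereas in setting~(S) we keep $\epsilon>0$ until the last step.

The Kergin interpolant of a map $h$ at $y_0,\dots,y_n$ is the polynomial $\sum_{j=0}^nh[y_0,\dots,y_j](X-y_0,\dots,X-y_{j-1})$, where $j!\,h[y_0,\dots,y_j]$ is the mean of $D^jh$ over the simplex with vertices $y_0,\dots,y_j$. It has the same $1$-jet as $h$ at each repeated point. We expand it in powers of $X-y$, where $y$ is the barycenter of the $y_i$. The following is all we need from~\cite{AGLS}.

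\begin{prop}[Local estimates of~\cite{AGLS}]
\label{prop: AGLS}
In setting~\textup{(F)} with $\epsilon=0$, the following hold.
\begin{enumerate}
\item Each $\ux\in(\R^d)^B$ can be assigned a partition $\cI\in\cP_B$ into clusters $\ux_I$ of diameter at most $C$, by a Borel translation-invariant rule depending only on $f$ and $p$, with the following property. For $\ux\in(R\Omega)^B$, the joint variance of the Kergin interpolants of $f_R$ at the doubled clusters $(\ux_I,\ux_I)$, $I\in\cI$, lies between $c\Id$ and $C\Id$. For gradient fields, the interpolants are viewed in the space of polynomial gradients.
\item Outside the diagonal, $(f_R(x_b))_{b\in B}$ is non-degenerate and $\rho_B(\ux)\leq C\prod_{I\in\cI}\Upsilon_I(\ux_I)$, where the $\Upsilon_I$ are fixed, translation-invariant and locally integrable functions.
\item We have $\kappa_R(\phi_1,\dots,\phi_p)=\sum_\cK\int\cF_\cK(\ux)\prod_{K\in\cK}\prod_{i\in K}\phi_i(x_K/R)\dx\ux$. Here $\cK$ is the partition of $\{1,\dots,p\}$ into singletons if $k<d$, it runs over all the partitions if $k=d$, and $\cF_\cK$ is the cumulant density of order $|\cK|$.
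\end{enumerate}
\end{prop}

Item~1 is Proposition~3.38 and Corollary~3.42 of~\cite{AGLS}, Item~2 follows from Lemmas~4.17 to~4.21, and Item~3 is Corollary~8.4 together with Lemma~4.30. The gradient case is Section~9 of that paper.

\subsection{Local moments for smooth fields}

The next lemma relies on Yomdin's method~\cite{Yom85} of comparing the fibers of a smooth map with those of its Taylor polynomials. It requires no decay of correlations.

\begin{lem}[Local moments]
\label{lem: moments}
Let $f$ be as in Theorem~\ref{thm: stationary}, and let $\phi$ be bounded, Borel and compactly supported. For every $m\geq1$, the variables $\int\phi\,G\dx x$, $\epsilon\in(0,1]$, are bounded in $L^m$, and they converge to $\prsc{Z}{\phi}$ in $L^m$ as $\epsilon\to0$.
\end{lem}

\begin{proof}
We first prove a deterministic estimate, and then apply it conditionally.

\paragraph*{Step 1: Fibers of a smooth map.}
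Let $Q$ be a closed cube contained in the interior of a closed cube $Q'$, and $n>2km$. We claim that, for every smooth $F:Q'\to\R^k$,
\begin{equation}
\label{eq: fibers}
\int_{\R^k}\Vol_{d-k}\big(F^{-1}(u)\cap Q\big)^m\dx u\leq C\Norm{F}_{\cC^n(Q')}^k.
\end{equation}
By scaling we may assume that $\Norm{F}_{\cC^n}=1$. Suppose first that $d=k$, and let $\delta>0$ be small. By the area formula, $F(\{|\det DF|\leq\delta\})$ has measure at most $C\delta$. Let $u$ lie outside this set. At each $x\in F^{-1}(u)\cap Q$ we have $\Norm{(D_xF)^{-1}}\leq C/\delta$. For small $c$, the map $F$ is then injective on $x+2c\delta\B$, so the balls $x+c\delta\B$ are disjoint. If $\Norm{P-F}\leq c'\delta^2$ and $\Norm{DP-DF}\leq c'\delta$ on such a ball, with $c'$ small, then $y\mapsto y-(D_xF)^{-1}(P(y)-u)$ is a contraction of the ball. Hence $P=u$ has a regular solution there.

Cover $Q$ by cubes of side $c''\delta^{2/n}$. For small $c''$, the Taylor polynomial $P$ of degree $n-1$ at the center of a cube satisfies both bounds on the $c\delta$-neighborhood of that cube. By B\'ezout's Theorem, $P=u$ has at most $n^k$ regular solutions. Thus $F^{-1}(u)\cap Q$ has at most $C\delta^{-2k/n}$ points, except for $u$ in a set of measure $C\delta$. This gives~\eqref{eq: fibers}, since $2km<n$ and $F(Q)$ is bounded.

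If $d>k$, almost every $u$ is a regular value. By the area formula, the volume of a regular fiber is at most the sum, over the coordinate $k$-planes, of the integral of its number of intersection points with the translates of the plane. So~\eqref{eq: fibers} follows from the previous case and Jensen's inequality.

\paragraph*{Step 2: Conclusion.}
Write $f(x)=\tilde f(x)+a(x)f(0)$, where $a(x)=r(x)r(0)^{-1}$ and $\tilde f$ is independent of $f(0)$. The matrix $a$ is invertible on a small cube $Q'$ centered at $0$. On this cube, $f^{-1}(u)$ is the fiber of $a^{-1}(u-\tilde f)$ above $f(0)$. The vector $f(0)$ has a bounded density, and $\Norm{\tilde f}_{\cC^n(Q')}$ has all its moments. By~\eqref{eq: fibers}, $\Vol_{d-k}(f^{-1}(u)\cap Q)$ is bounded in $L^m$ for $\Norm{u}\leq1$. By Sard's Theorem, $0$ is almost surely a regular value of $f$ on $Q$. Stationarity extends both facts to all compact sets.

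By the coarea formula, $\int\phi\,G$ is the mean over $u\in\epsilon\B$ of the integral of $\phi$ on $f^{-1}(u)$. It is therefore bounded in every $L^m$, and it converges almost surely if $\phi$ is continuous. By stationarity, $\E\int|\phi|G+\E\prsc{Z}{|\phi|}\leq C\Norm{\phi}_1$. So the convergence in $L^1$ extends to Borel $\phi$ by density, and it holds in every $L^m$ by interpolation.
\end{proof}

We let $\rho_B^*$ be the upper bound in Proposition~\ref{prop: AGLS}.2 in setting~(F), and $\rho_B^*=\rho_B$ in setting~(S). In both cases $\rho_B^*$ is translation-invariant, and its integral over any unit cube of $(\R^d)^B$ is at most $C$. In setting~(S), this follows from Lemma~\ref{lem: moments} and H\"older's inequality.

\subsection{Local coordinates}

By a \emph{functional of order $q$} we mean a linear form $h\mapsto\int\prsc{j^qh(y)}{\mathfrak m(\mathrm dy)}$, where $\mathfrak m$ is a compactly supported vector measure of total variation at most $1$.

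\begin{prop}[Local coordinates]
\label{prop: coordinates}
In both settings, there exist $\omega>0$, and $q\geq1$ in setting~\textup{(S)}, with the following property. To each $\ux\in(\R^d)^B$ one can attach at most $C$ functionals of order $q$, supported within distance $\omega$ of $\{x_b\}_{b\in B}$, in a Borel and translation-equivariant way. If $\ux\in(R\Omega)^B$, they are supported in $RU$, and the vector $Y(\ux)$ of their values on $f_R$ satisfies:
\begin{enumerate}
\item $c\Id\leq\Var Y(\ux)\leq C\Id$;
\item each $j^1f_R(x_b)$ is a linear function of $Y(\ux)$, with translation-invariant coefficients that do not depend on $R$.
\end{enumerate}
If $|B|=1$, the functionals are of order $1$ and supported at the point itself.
\end{prop}

\begin{proof}
In setting~(F), take the coefficients of the interpolants in Proposition~\ref{prop: AGLS}.1, divided by a large constant. In setting~(S), we use a Noetherianity argument in the spirit of~\cite{RY97}. It rests on two classical theorems. The ring of germs of real-analytic functions along a compact cube is Noetherian~\cite{Fri67}. For an open set $W\subset\R^n$, an ideal of $\cC^\infty(W)$ generated by finitely many real-analytic functions is closed~\cite[Chap.~VI]{Mal66}.

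\paragraph*{Step 1: Tuples of bounded diameter.}
For $\zeta\in\cH$, let $h_\zeta=\E[\zeta f(\cdot)]$. The map $\zeta\mapsto h_\zeta$ is continuous from $\cH$ to $\cC^\infty$. The variables $\int\prsc{\psi}{f}$, where $\psi$ is a Schwartz function with compactly supported Fourier transform, form a dense subspace $\cH_0$, and $h_\zeta$ is real-analytic for $\zeta\in\cH_0$. For $z=((a_b)_{b\in B},\ux)$, set
\begin{equation*}
Y_z=\sum_{b\in B}\prsc{a_b}{j^1f(x_b)}\qquad\text{and}\qquad u_\zeta(z)=\E[\zeta Y_z]=\sum_{b\in B}\prsc{a_b}{j^1h_\zeta(x_b)}.
\end{equation*}
Fix $L>0$, and let $W$ be an open cube containing the compact set $W_0=\{\Norm{a_b}\leq1,\ \Norm{x_b}\leq L\}$. The ideal of germs along $\overline W$ generated by $(u_\zeta)_{\zeta\in\cH_0}$ is generated by finitely many of these functions, say $u_{\zeta_1},\dots,u_{\zeta_l}$. The ideal $\mathfrak I$ that they generate in $\cC^\infty(W)$ is closed, so it contains $u_\zeta$ for all $\zeta\in\cH$.

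The map $(v_i)\mapsto\sum v_iu_{\zeta_i}$ from $\cC^\infty(W)^l$ onto $\mathfrak I$ is open, by the Open Mapping Theorem for Fr\'echet spaces. Hence there exists $n$ such that $|u_\zeta|\leq C\Norm{u_\zeta}_{\cC^n(W)}\max_i|u_{\zeta_i}|$ on $W_0$, for all $\zeta$. Now $|u_{\zeta_i}(z)|\leq C\Norm{Y_z}_2$. By the Sobolev embedding, there exist $q$ and $\omega$ such that
\begin{equation*}
\forall\zeta\in\cH,\qquad|\E[\zeta Y_z]|\leq C\Norm{Y_z}_2\,\Norm{j^qh_\zeta}_{L^2(\omega\B)}.
\end{equation*}
By homogeneity, the restriction on the $a_b$ can be dropped. By the Riesz Theorem, $Y_z=\int_{\omega\B}\prsc{j^qf}{\psi}$ for some $\psi$ such that $\Norm{\psi}_{L^2}\leq C\Norm{Y_z}_2$.

We take the solution $\psi$ of least norm. It is a Borel function of $Y_z$, being the limit as $\delta\to0$ of $(\mathcal S^*\mathcal S+\delta)^{-1}\mathcal S^*Y_z$, where $\mathcal S\psi=\int_{\omega\B}\prsc{j^qf}{\psi}$. Given a tuple of diameter at most $L$, we translate its first point to $0$, apply the Gram--Schmidt procedure to the components of the $j^1f(x_b)$, and represent the resulting orthonormal family as above. Dividing by a constant gives the required functionals.

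\paragraph*{Step 2: General tuples.}
We argue by induction on $|B|$. For one point, take a maximal linearly independent family of components of $j^1f(x)$. Suppose the result known for fewer than $|B|$ points. All the derivatives of $r$ tend to $0$ at infinity, because $r$ does and they are all bounded. Hence there exists $L_0$ such that, whenever $\ux$ splits into two sub-tuples $\ux'$ and $\ux''$ at distance more than $L_0$, the variance of $(Y(\ux'),Y(\ux''))$ is at least $\frac c2\Id$. In this case we let $Y(\ux)=(Y(\ux'),Y(\ux''))$, for the first such splitting in some fixed order. Otherwise $\diam(\ux)\leq pL_0$, and Step~1 applies. The values of $q$, $\omega$, $c$ and $C$ are modified at most $p$ times.
\end{proof}

\section{Reduction to polynomial functionals}
\label{sec: reduction}

In this section we replace $G$ by polynomials without changing the cumulants of order at most $p$. We denote by $\pi_N$ the orthogonal projection onto the sum of the Wiener chaoses of order at most $N$, and we fix an integer $M\geq sp$.

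\subsection{Products of weakly correlated variables}

Let $H\subset\cH$ be a subspace of dimension at most $pk(d+1)$, with orthonormal basis $X$. For an $H$-measurable variable $V$ with moments of all orders, let $\Norm{V}_*=\E[|V|e^{\Norm{X}^2/4}]$. Then $\pi_NV$ is a polynomial in $X$ and $\Norm{\pi_NV}_2\leq C\Norm{V}_*$. On polynomials of bounded degree, $\Norm{\cdot}_*$ and all the $L^m$-norms are equivalent. For two such subspaces, let $\tau(H_1,H_2)$ be the largest correlation between an element of $H_1$ and one of $H_2$. The following is a variant of a classical estimate of Taqqu~\cite{Taq77}.

\begin{lem}[Weakly correlated products]
\label{lem: weak}
Let $V_1$ and $V_2$ be measurable with respect to $H_1$ and $H_2$. If $\tau=\tau(H_1,H_2)\leq\frac15$ and $\pi_{N+2M}V_1=0$, then $\Norm{\pi_N(V_1V_2)}_2\leq C\tau^M\Norm{V_1}_*\Norm{V_2}_*$.
\end{lem}

\begin{proof}
Let $X_1$ and $X_2$ be orthonormal bases. The variance of $(X_1,X_2)$ is $\Id+\Sigma$, with $\Norm{\Sigma}=\tau$. For $t\in[0,1]$, let $D_t$ be the density of $\mathcal N(0,\Id+t\Sigma)$ with respect to $\mathcal N(0,\Id)$. Since $\Norm{\Id-(\Id+t\Sigma)^{-1}}\leq\frac14$, we have $D_t(x)\leq Ce^{\Norm{x}^2/8}$. Moreover, $\partial_t^jD_t/D_t$ is a polynomial of degree at most $2j$ with coefficients $O(\tau^j)$. By Taylor's formula, $D_1$ is the sum of a polynomial of degree less than $2M$ and a remainder bounded by $C\tau^M(1+\Norm{x})^{2M}e^{\Norm{x}^2/8}$.

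Let $\Psi$ be a polynomial of degree at most $N$ with $\Norm{\Psi(X_1,X_2)}_2\leq1$. Its coefficients are bounded. We have $\E[V_1V_2\Psi]=\E'[V_1V_2\Psi D_1]$, where $X_1$ and $X_2$ are independent under $\E'$. The polynomial part of $D_1$ contributes $0$, as one sees by integrating in $X_1$ first. The remainder contributes at most $C\tau^M\Norm{V_1}_*\Norm{V_2}_*$.
\end{proof}

\subsection{An exact formula for the cumulant densities}

Fix $\ux$ and $\epsilon>0$. Let $H_B\subset\cH$ be the span of the components of $(j^1f_R(x_b))_{b\in B}$, and $N_B=2M(p-|B|)$. By induction on $|B|$, we define
\begin{equation}
\label{eq: def P}
P_B=\pi_{N_B}\Bigg(G_B-\sum_{\cJ\in\cP_B\setminus\{\{B\}\}}\ \prod_{J\in\cJ}P_J\Bigg)\qquad\text{and}\qquad\widetilde G_B=\sum_{\cJ\in\cP_B}\prod_{J\in\cJ}P_J.
\end{equation}
Then $P_B$ is a polynomial in the elements of $H_B$, it depends only on $\ux_B$, and it is even because $G$ is invariant under $f_R\mapsto-f_R$. By construction, $\pi_{N_B}(G_B-\widetilde G_B)=0$. Let $\bar\rho_B=\sum_{\cJ\in\cP_B}\prod_{J\in\cJ}\rho_J$.

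\begin{prop}[Polynomial reduction]
\label{prop: reduction}
For every non-empty $B\subset\{1,\dots,p\}$, we have
\begin{equation}
\label{eq: reduction}
\cF_B(\ux)=\sum_{\cJ\in\cP_B}\kappa\big((P_J)_{J\in\cJ}\big),
\end{equation}
where $\kappa$ denotes the joint cumulant. Moreover $\Norm{P_B}_2\leq C\bar\rho_B$, and $\Norm{P_B}_2\leq C\bar\rho_B\,\tau(H_{B_1},H_{B_2})^M$ for every partition $\{B_1,B_2\}$ of $B$.
\end{prop}

\begin{proof}
We have $\E[G_B]=\E[\widetilde G_B]$. Expanding each $\E[\prod_JP_J]$ into cumulants gives
\begin{equation*}
\E[G_B]=\sum_{\cI\in\cP_B}\prod_{I\in\cI}\ \sum_{\cJ\in\cP_I}\kappa\big((P_J)_{J\in\cJ}\big)
\end{equation*}
for all $B$. These relations characterize the cumulants, whence~\eqref{eq: reduction}.

Write $G_B=\Psi(X)$, where $X$ is an orthonormal basis of $H_B$. The Jacobian is homogeneous of degree $k$ and the indicator of $\epsilon\B$ is radially non-increasing, so $\Psi(\sqrt2x)\leq2^{kp/2}\Psi(x)$. Therefore
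\begin{equation*}
\Norm{G_B}_*=2^{\dim(H_B)/2}\,\E[\Psi(\sqrt2X)]\leq C\rho_B.
\end{equation*}
By induction, $\Norm{P_B}_2+\Norm{\widetilde G_B}_*\leq C\bar\rho_B$.

We prove the last bound by induction as well, and we may assume that $\tau=\tau(H_{B_1},H_{B_2})\leq\frac15$. The partitions of $B$ that refine $\{B_1,B_2\}$ contribute $\widetilde G_{B_1}\widetilde G_{B_2}$ to the sum defining $P_B$. Hence
\begin{equation*}
P_B=\pi_{N_B}\Big((G_{B_1}-\widetilde G_{B_1})G_{B_2}+\widetilde G_{B_1}(G_{B_2}-\widetilde G_{B_2})\Big)-\pi_{N_B}\sum_\cJ\prod_{J\in\cJ}P_J,
\end{equation*}
where each remaining $\cJ$ has a block $J\neq B$ that meets both $B_1$ and $B_2$. Since $N_{B_i}\geq N_B+2M$, Lemma~\ref{lem: weak} bounds the first term by $C\tau^M\bar\rho_{B_1}\bar\rho_{B_2}\leq C\tau^M\bar\rho_B$. In the second term, such a block satisfies $\Norm{P_J}_2\leq C\bar\rho_J\tau^M$ by the induction hypothesis, because $H_{J\cap B_i}\subset H_{B_i}$.
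\end{proof}

By Proposition~\ref{prop: coordinates}, we can expand $P_B$ on the Wick monomials of even degree in $Y(\ux_B)$, with coefficients bounded by $C\Norm{P_B}_2$.

\begin{rem}
\label{rem: epsilon zero}
In setting~(F), fix $\ux_B$ outside the diagonal and let $Y=Y(\ux_B)$. For $J\subset B$ and any polynomial $\Psi$, Gaussian regression shows that $\E[G_J\Psi(Y)]$ has a limit as $\epsilon\to0$, which is a continuous function of $\Var Y$. By induction, the polynomials $P_J$ have limits, whose coefficients in $Y$ are continuous functions of $\Var Y$. So Proposition~\ref{prop: reduction} holds for $\epsilon=0$. Moreover, by \hyp{ScL}{q}, the coefficients of $P_B$ at $(Rx+z_b)_{b\in B}$ converge to those for $f$ at $\uz$, for all $x\in\Omega$ and all $\uz$ outside the diagonal.
\end{rem}

From now on, $\epsilon=0$ in setting~(F). Translation-invariant functions of $\ux_B$ are integrated over the \emph{shapes} $\uz_B$, that is, the tuples whose first point is $0$. For $L\in(0,+\infty]$, let
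\begin{equation*}
\cG(L)=\sum_{n\in\Z^d,\ \Norm{n}\leq L+d}g_{2\omega+d}(n)^s.
\end{equation*}

\begin{lem}[Decay of the coefficients]
\label{lem: decay}
The coefficients of $P_B$ are bounded by a translation-invariant function $w_B$, independent of $R$, such that $\int_{\diam\uz\leq L}w_B\dx\uz\leq C\cG(L)^{|B|-1}$. If $\cG(\infty)$ is finite, then $\int_{\diam\uz>L}w_B\dx\uz\to0$ as $L\to+\infty$, uniformly in $\epsilon$.
\end{lem}

\begin{proof}
For $|B|=1$ a constant will do, so let $|B|\geq2$. By Proposition~\ref{prop: coordinates}, $\tau(H_{B_1},H_{B_2})$ is at most $C$ times the largest of the weights $g_{2\omega}(x_a-x_b)$, with $a\in B_1$ and $b\in B_2$. Take a spanning tree on $B$ of maximal total weight. Removing its lightest edge defines a partition $\{B_1,B_2\}$, and by maximality no pair across this partition is heavier than that edge. As $g$ is bounded and $M\geq sp$, Proposition~\ref{prop: reduction} shows that we can take
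\begin{equation}
\label{eq: w}
w_B=C\Bigg(\sum_{\cJ\in\cP_B}\prod_{J\in\cJ}\rho_J^*\Bigg)\sum_{\mathcal T\text{ tree on }B}\ \prod_{\{a,b\}\in\mathcal T}g_{2\omega}(x_a-x_b)^s.
\end{equation}
The first factor has bounded integrals over unit cubes of shapes. We bound the second one by its supremum on each cube, and sum along the edges of $\mathcal T$. If $\diam\uz>L$, then some edge of $\mathcal T$ is longer than $L/p$, which gives the last claim.
\end{proof}

In setting~(F) we have $\cG(\infty)<+\infty$, since a large ball is covered by finitely many small ones. In setting~(S), the derivatives of $r$ are bounded. The Sobolev embedding and the interpolation inequality $\Norm{r}_{H^j}^2\leq C\Norm{r}_{L^2}\Norm{r}_{H^{2j}}$ on a ball then give
\begin{equation}
\label{eq: g and r}
g_{2\omega+d}(n)^4\leq C\int_{n+(2\omega+d)\B}\Norm{r(x)}^2\dx x.
\end{equation}

\section{A trace inequality for edge-connected graphs}
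\label{sec: graphs}

This section is independent of the previous ones, and $\cH$ is any real separable Hilbert space. Given a finite measure $\sigma$ and a bounded measurable map $X$ with values in $\cH$, we define a non-negative trace class operator on $\cH$ by
\begin{equation*}
\Theta(X,\sigma)=\int\prsc{X(x)}{\cdot}\,X(x)\dx\sigma(x).
\end{equation*}
It has the same non-zero eigenvalues as the operator with kernel $\prsc{X(x)}{X(y)}$ on $L^2(\sigma)$.

Let $\Gamma$ be a graph with $m\geq2$ vertices, without loops but possibly with multiple edges. We assume that it is \emph{$2$-edge-connected}: it is connected and has no bridge. A \emph{leg} at a vertex $v$ is a pair $\ell=(v,e)$, where $e$ is an edge incident to $v$. We attach to each vertex a finite measure $\sigma_v$ and a function $\psi_v$ with $|\psi_v|\leq1$, and to each leg $\ell$ at $v$ a map $X_\ell$ with $\Norm{X_\ell}\leq1$. We write $\Theta_\ell=\Theta(X_\ell,\sigma_v)$. The associated \emph{graph integral} is
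\begin{equation*}
\cD=\int\prod_{e=uv}\prsc{X_{(u,e)}(x_u)}{X_{(v,e)}(x_v)}\prod_v\psi_v(x_v)\dx\sigma_v(x_v).
\end{equation*}

\begin{prop}[Trace inequality]
\label{prop: trace}
There exist exponents $c_\ell\in(0,\frac12]$, depending only on $\Gamma$ and adding up to $1$ at each vertex, such that
\begin{equation*}
|\cD|\leq\prod_\ell\big(\Tr\Theta_\ell^m\big)^{c_\ell/m}.
\end{equation*}
In particular, $|\cD|\leq\max_\ell\Tr\Theta_\ell^m$.
\end{prop}

\begin{proof}
We first prove an endpoint estimate by reading the graph as a product of operators, as Mingo and Speicher do in~\cite{MS12}. We then interpolate, with an analytic family in the manner of Stein.

\paragraph*{Step 1: Markings.}
Choose a root $o$, and decompose $\Gamma$ into its blocks, that is, its maximal connected subgraphs without a cut vertex. The \emph{base} of a block is its vertex closest to $o$. Every $v\neq o$ is a non-base vertex of exactly one block. In each block, choose an edge $e_0$ at the base. By the $st$-numbering theorem~\cite{LEC67}, the vertices of the block can be listed as $v_0,\dots,v_n$, so that $v_0$ is the base, $e_0$ joins $v_0$ and $v_n$, and every other vertex has both an earlier and a later neighbor.

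Orient $e_0$ from $v_n$ to $v_0$, and all the other edges forward. Since $e_0$ is not a bridge, each of $v_1,\dots,v_n$ has an incoming and an outgoing leg in the block. We mark one leg of each kind at each of these vertices. A \emph{marking} is the result of all these choices. It has two marked legs at each $v\neq o$ and none at $o$. Every leg $(v,e)$ is marked in some marking: take for $o$ the other end of $e$, and $e_0=e$.

\paragraph*{Step 2: The endpoint estimate.}
We complexify $\cH$ and extend the pairing in $\cD$ bilinearly. Say that $X$ is \emph{Bessel} if $\int|\prsc{X}{\zeta}|^2\dx\sigma\leq\Norm{\zeta}^2$ for all $\zeta$. Fix a marking, and consider bounded data such that the marked legs are Bessel, the unmarked ones have norm at most $1$, and $|\psi_v|\leq1$ for $v\neq o$. We claim that
\begin{equation}
\label{eq: endpoint}
|\cD|\leq\int|\psi_o|\dx\sigma_o.
\end{equation}

If $X$ is Bessel and $\Norm{X'}\leq1$, then $X\otimes X'$ is Bessel. Indeed, $|\prsc{X\otimes X'}{\zeta}|^2\leq\sum_j|\prsc{X\otimes e_j}{\zeta}|^2$ for a real orthonormal basis $(e_j)$. Consider a block whose non-base vertices belong to no other block. At $v_i$, $i\geq1$, let $X^{\mathrm{in}}$ and $X^{\mathrm{out}}$ be the tensor products of the incoming and of the outgoing legs. Both are Bessel, so the operator $\int\psi_{v_i}\prsc{X^{\mathrm{in}}}{\cdot}X^{\mathrm{out}}\dx\sigma_{v_i}$ is a contraction, by the Cauchy--Schwarz inequality.

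Fix $x_{v_0}$. The integral over $x_{v_1},\dots,x_{v_n}$ is obtained by starting from the tensor product of the outgoing legs at $v_0$, applying these contractions in turn, each tensored with the identity on the other pending edges, and pairing the result with $X_{(v_0,e_0)}$. The legs of the block at $v_0$ are unmarked. So this integral is a function of $x_{v_0}$ of modulus at most $1$. We absorb it into $\psi_{v_0}$ and remove the block. Repeating this proves~\eqref{eq: endpoint}.

\paragraph*{Step 3: Interpolation.}
Let $(\theta_i)$ be a probability with full support on the finite set of markings, under which the root is uniformly distributed. For complex numbers $z=(z_i)$ with sum $1$, let $z_\ell$ be the sum of the $z_i$ over the markings in which $\ell$ is marked, and $z_v$ the sum over those rooted at $v$. Let $t_\ell$ be the value of $z_\ell$ at $z=\theta$. Then $0<t_\ell\leq1-\frac1m$, and the $t_\ell$ add up to $2(1-\frac1m)$ at each vertex. For legs $\ell$ at $v$, we set
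\begin{equation*}
c_\ell=\frac{m\,t_\ell}{2(m-1)},\qquad a_\ell=\frac{t_\ell}{1-t_\ell}\leq m-1,\qquad b_\ell=\Norm{\Theta_\ell^{a_\ell/2}X_\ell},\qquad W_v=\prod_{\ell\text{ at }v}b_\ell^{1-t_\ell}.
\end{equation*}

Almost everywhere, $X_\ell$ is orthogonal to $\ker\Theta_\ell$. By spectral truncation and dominated convergence, we may thus assume that $\Theta_\ell$ has finite rank and that $X_\ell$ takes values in its range. Likewise, we may assume that the $b_\ell$ are bounded below where $\psi_v\neq0$. Let $\cD(z)$ be the graph integral with data
\begin{equation*}
X_\ell^z=b_\ell^{z_\ell-1}\,\Theta_\ell^{((1-z_\ell)a_\ell-z_\ell)/2}X_\ell\qquad\text{and}\qquad\psi_v^z=\psi_vW_v^{mz_v},
\end{equation*}
all set to $0$ where $\psi_v=0$. This function is entire, and it is bounded when $\operatorname{Re}z$ is a probability vector. Moreover $X_\ell^\theta=b_\ell^{t_\ell-1}X_\ell$ and $\psi_v^\theta=\psi_vW_v$, so that $\cD(\theta)=\cD$.

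Suppose that $\operatorname{Re}z$ is the Dirac mass at a marking with root $o$. An unmarked leg has $\operatorname{Re}z_\ell=0$, hence $\Norm{X_\ell^z}\leq1$. A marked leg has $\operatorname{Re}z_\ell=1$, and it is Bessel because $\Theta_\ell^{-1/2}X_\ell$ is. By~\eqref{eq: endpoint}, $|\cD(z)|\leq\int W_o^m\dx\sigma_o$. By the Three Lines Theorem, $\log\sup_{\operatorname{Im}z}|\cD(z)|$ is a convex function of $\operatorname{Re}z$. Therefore
\begin{equation*}
|\cD|\leq\prod_v\left(\int W_v^m\dx\sigma_v\right)^{1/m}.
\end{equation*}
Let $h_\ell=\prsc{X_\ell}{\Theta_\ell^{m-1}X_\ell}$, whose integral is $\Tr\Theta_\ell^m$. Since $\Norm{X_\ell}\leq1$ and $a_\ell\leq m-1$, Jensen's inequality gives $b_\ell^2\leq h_\ell^{a_\ell/(m-1)}$. Thus $W_v^m\leq\prod_{\ell\text{ at }v}h_\ell^{c_\ell}$, and H\"older's inequality concludes the proof.
\end{proof}

\section{Traces of covariance operators}
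\label{sec: operators}

We now relate the traces in Proposition~\ref{prop: trace} to our hypotheses. We write $\Theta(X,E)$ when $\sigma$ is the Lebesgue measure on $E$. Recall that, if $\Phi$ is convex and non-decreasing with $\Phi(0)=0$, then $\Theta\mapsto\Tr\Phi(\Theta)$ is convex and non-decreasing on non-negative operators.

The function $T_m(\cdot,R)^{1/m}$ is subadditive. By covering cubes with cubes, $T_m(\lambda,R)$ changes by a bounded factor when $R$ is multiplied by a constant or $\lambda$ is pushed forward by a fixed linear isomorphism. Note also that \hyp{Sp}{q,t} implies \hyp{Sp}{q',t'} for $q'\leq q$ and $t'\leq t$, because $(x-2K)_+^{t'}\leq K^{t'-t}(x-K)_+^t$.

The arguments in the next lemma are standard. Item~2 is Berezin's inequality, and Item~3 is an estimate of Birman--Solomyak type~\cite{BS77}.

\begin{lem}[Eigenvalue estimates]
\label{lem: operators}
\begin{enumerate}
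\item If $t\geq2$, then \hyp{DC}{q,\frac t{t-1}} implies \hyp{Sp}{q,t}.
\item If $f_R=f$ is stationary of class $\cC^q$ and $\mu_q\in L^t$, then \hyp{Sp}{q,t} holds.
\item Let $X$ be a scalar stationary Gaussian field with spectral measure $\lambda$, and let $\cB$ be bounded of positive measure. For $m\geq1$, we have $c\,T_m(\lambda,R)\leq\Tr\Theta(X,R\cB)^m\leq C\,T_m(\lambda,R)$, where $c$ and $C$ depend only on $m$ and $\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
Write the kernel of $C^q_{R,E}$ as $a(x,y)g(x-y)$, with $\Norm{a}\leq1$. The operator on $L^2(E)$ with kernel $a(x,y)u(x-y)$ has norm at most $\Norm{u}_1$, and Hilbert--Schmidt norm at most $C\Vol(E)^{1/2}\Norm{u}_2$. By interpolation, its Schatten $t$-norm is at most $C\Vol(E)^{1/t}\Norm{u}_{t/(t-1)}$. Split $g$ into its parts inside and outside $L\B$. For $K\geq\Norm{g\one_{L\B}}_1$, Weyl's inequality gives $\Tr(C^q_{R,E}-K)_+^t\leq C\Vol(E)\Norm{g\one_{\R^d\setminus L\B}}_{t/(t-1)}^t$. This proves Item~1.

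For Item~2, let $(u_j)$ be orthonormal eigenfunctions of $C^q_{R,E}$, with eigenvalues $\lambda_j$ and unitary Fourier transforms $\hat u_j$. Let $\varsigma$ be $(2\pi)^d$ times the density of $\mu_q$. Then $\lambda_j\leq\int\varsigma\Norm{\hat u_j}^2$, and $\sum_j\Norm{\hat u_j(\xi)}^2\leq C\Vol(E)$ by Bessel's inequality. By Jensen's inequality, $\sum_j(\lambda_j-K)_+^t\leq C\Vol(E)\int(\varsigma-K)_+^t$, as required.

For Item~3, identify $X(x)$ with $e^{i\prsc{x}{\cdot}}\in L^2(\lambda)$. Then $\Theta(X,w(x/R)\mathrm dx)$ has kernel $R^d\hat w(R(\xi-\xi'))$, where $\hat w(\xi)=\int w(x)e^{i\prsc{x}{\xi}}\dx x$. Take a Schwartz function $w\geq\one_\cB$ with $\hat w$ supported in $(-1,1)^d$, and call $\Theta_w$ the corresponding operator. Sort the cubes $Q=R^{-1}(n+[0,1)^d)$ into $2^d$ classes according to $n$ modulo $2$. The kernel vanishes between distinct cubes of the same class. Hence
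\begin{equation*}
\Theta(X,R\cB)\leq\Theta_w\leq2^d\bigoplus_Q\one_Q\Theta_w\one_Q.
\end{equation*}
The summand indexed by $Q$ has trace $R^d\lambda(Q)\int w$, which gives the upper bound. For the lower bound, use cubes of side $c/R$, with $c$ so small that $\operatorname{Re}\hat\one_\cB(R(\xi-\xi'))\geq\frac12\Vol(\cB)$ on each $Q\times Q$. The functions $e_Q=\lambda(Q)^{-1/2}\one_Q$, for $\lambda(Q)>0$, are orthonormal, and $\prsc{\Theta e_Q}{e_Q}\geq\frac12\Vol(\cB)R^d\lambda(Q)$. Finally, $\Tr\Theta^m\geq\sum_Q\prsc{\Theta e_Q}{e_Q}^m$.
\end{proof}

For $f$ as in Theorem~\ref{thm: stationary}, we define $\Lambda=\Lambda(R)$ by $T_p(\mu,R)=R^d\Lambda^{p-1}$.

\begin{lem}[Properties of $T_p$]
\label{lem: T}
Let $R\geq2$, $1\leq m<p$ and $q\geq1$.
\begin{enumerate}
\item We have $\Lambda\geq c$. If $\mu\in L^p$, then $\Lambda$ is bounded and $\mu_q\in L^m$. Otherwise $\Lambda\to+\infty$.
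\item We have $T_m(\mu_q,R)\leq CR^d\Lambda^{m-1}$.
\item In setting~\textup{(S)}, for fixed $a>0$, we have $\cG(aR)=O(\Lambda)$, and $\cG(aR)=o(\Lambda)$ if $\mu\notin L^p$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Lambda^{p-1}=\Norm{\bar\mu_R}_p^p$, where $\bar\mu_R$ is the function equal to $R^d\mu(Q)$ on each cube $Q$. Its integral over a large fixed ball is bounded below, so $\Lambda\geq c$. By Jensen's inequality, $\Norm{\bar\mu_R}_p\leq\Norm{\mu}_p$. As $\bar\mu_R$ converges weakly to $\mu$, a subsequence that is bounded in $L^p$ forces $\mu\in L^p$. Since $f$ is smooth, $\mu$ has moments of all orders, so $\mu\in L^p$ implies $\mu_q\in L^m$ by H\"older's inequality.

Let $\xi_Q\in Q$. By H\"older's inequality for the weights $\mu(Q)$, and again by the finiteness of moments,
\begin{equation*}
\frac{T_m(\mu_q,R)}{R^d}\leq C\sum_Q\mu(Q)(1+\Norm{\xi_Q})^{2qm}\big(R^d\mu(Q)\big)^{m-1}\leq C\Big(\sum_Q\mu(Q)\big(R^d\mu(Q)\big)^{p-1}\Big)^{\frac{m-1}{p-1}}.
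\end{equation*}
This is Item~2.

The quantity $R^d\int_{aR\B}\Norm{r}^2$ is at most $C$ times the squared Hilbert--Schmidt norm of the covariance operator of $f$ on $(a+1)R\B$. By Lemma~\ref{lem: operators}.3 applied to the components of $f$, it is at most $CT_2(\mu,R)\leq CR^d\Lambda$. Item~3 follows from~\eqref{eq: g and r}, because $s>4$ and $g$ is bounded and tends to $0$.
\end{proof}

\section{Proof of Theorems~\ref{thm: stationary} and~\ref{thm: families}: cumulants asymptotics}
\label{sec: main}

In this section we put the previous results together. The test-functions are extended by $0$, and we may assume that they are bounded by $1$. For $A\subset\{1,\dots,p\}$, Equation~\eqref{eq: reduction} shows that $\int\cF_A(\ux)\prod_{a\in A}\phi_a(x_a/R)\dx\ux$ is the sum over $\cJ\in\cP_A$ of
\begin{equation*}
I_\cJ(R)=\int\kappa\big((P_J)_{J\in\cJ}\big)\prod_{a\in A}\phi_a\Big(\frac{x_a}{R}\Big)\dx\ux.
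\end{equation*}
The cumulant is bounded by $C\prod_Jw_J$. So these integrals converge absolutely if $\cG(\infty)$ is finite or the test-functions have compact support. We let $m=|\cJ|$. We set $q_\cJ=1$ if all the blocks of $\cJ$ are singletons, and $q_\cJ=q$ otherwise.

\subsection{Expansion into graph integrals}
\label{subsec: expansion}

For each block $J$, write $\ux_J=(x_J+z_a)_{a\in J}$, where $x_J\in\R^d$ and $\uz_J$ is a shape. Fix the shapes and let $\mathrm d\sigma_J(x)=\prod_{a\in J}|\phi_a((x+z_a)/R)|\dx x$, which has mass at most $CR^d$. If $m=1$, the integral over $x_J$ is at most $CR^dw_J(\uz_J)$.

Let $m\geq2$, and expand each $P_J$ on the Wick monomials in $Y(\ux_J)$. By the diagram formula~\cite{PT11}, a joint cumulant of Wick monomials is a sum of products of covariances. The sum runs over the pairings of their factors that never pair two factors of the same monomial and that connect all the monomials. Each pairing defines a connected graph with vertex set $\cJ$. All its degrees are even, so it has no bridge. Hence the integral over $(x_J)_{J\in\cJ}$ equals $\prod_Jw_J(\uz_J)$ times a linear combination of graph integrals as in Section~\ref{sec: graphs}, with boundedly many bounded coefficients. The function $\psi_J$ is a coefficient of $P_J$ divided by $w_J$, times the sign of the test-functions. Up to division by a constant $C\geq1$, each leg at $J$ has the form
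\begin{equation}
\label{eq: leg}
X_\ell(x)=\int\prsc{j^{q_\cJ}f_R(x+y)}{\mathfrak m_\ell(\mathrm dy)},
\end{equation}
where $\mathfrak m_\ell$ does not depend on $x$, has total variation at most $1$, and is supported within distance $\omega$ of the shape $\uz_J$.

Let $E_u$ be the set where the density of $\sigma_J$ exceeds $u\in(0,1)$. By the Cauchy--Schwarz inequality, $\Theta_\ell$ is at most an average, over $u$ and $y$, of operators that have the same non-zero eigenvalues as $C^{q_\cJ}_{R,E_u+y}$. Here $E_u+y\subset RU$ by Proposition~\ref{prop: coordinates}, and $\int_0^1\Vol(E_u)\dx u\leq CR^d$. By convexity, \hyp{Sp}{q_\cJ,t} thus implies, uniformly in the shapes,
\begin{equation}
\label{eq: UI}
\Tr(\Theta_\ell-K)_+^t\leq\delta(K)R^d,\qquad\text{where }\delta(K)\xrightarrow[K\to+\infty]{}0.
\end{equation}
We will combine this with $\Tr\Theta_\ell\leq CR^d$ and with the elementary bound
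\begin{equation}
\label{eq: split}
\Tr\Theta^m\leq(2K)^{m-1}\Tr\Theta+2^m\Tr(\Theta-K)_+^m.
\end{equation}

\begin{lem}[Upper bounds]
\label{lem: upper}
The following hold uniformly in $\epsilon$.
\begin{enumerate}
\item If $\cG(\infty)<+\infty$ and \hyp{Sp}{q_\cJ,t} holds, then $I_\cJ(R)$ is $O(R^d)$ if $m\leq t$, and $o(R^{md/t})$ if $m>t$.
\item In setting~\textup{(S)}, for compactly supported test-functions, $|I_\cJ(R)|\leq C\cG(CR)^{|A|-m}T_m(\mu_{q_\cJ},R)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $m\leq t$, then~\eqref{eq: UI} holds with exponent $m$, and $\Tr\Theta_\ell^m=O(R^d)$ by~\eqref{eq: split}. If $m>t$, then $\Tr\Theta_\ell^m\leq CK^{m-1}R^d+2^m(\delta(K)R^d)^{m/t}$ for every $K$, so $\Tr\Theta_\ell^m=o(R^{md/t})$. In Item~2, each $X_\ell$ is stationary with spectral measure at most $\mu_{q_\cJ}$. Moreover, $\sigma_J$ is dominated by the Lebesgue measure on $CR\B$, and it vanishes unless $\diam\uz_J\leq CR$. So $\Tr\Theta_\ell^m\leq CT_m(\mu_{q_\cJ},R)$ by Lemma~\ref{lem: operators}.3. In each case, we apply Proposition~\ref{prop: trace} and integrate over the shapes with Lemma~\ref{lem: decay}.
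\end{proof}

\subsection{Convergence}

\begin{lem}[Exact asymptotics]
\label{lem: convergence}
Assume that $\cG(\infty)<+\infty$. If $m\geq2$, assume also \hyp{Sp}{q_\cJ,m}, and that the covariance kernel of $j^{q_\cJ}f_R$ is bounded by $g'(x-y)$ for a fixed $g'\in L^2(\R^d)$. Then $R^{-d}I_\cJ(R)$ converges to $\gamma_\cJ\int\prod_{a\in A}\phi_a$, uniformly in $\epsilon$. The number $\gamma_\cJ$ does not depend on the test-functions, and it depends on the family $(f_R)$ only through $f$.
\end{lem}

\begin{proof}
We show that the contribution of tuples of large diameter can be removed, and then pass to the limit. By the proof of Lemma~\ref{lem: upper} and by Lemma~\ref{lem: decay}, keeping only the shapes of diameter at most $L$ changes $R^{-d}I_\cJ(R)$ by at most some $\delta_1(L)$, which tends to $0$ as $L\to+\infty$. We fix $L$.

\paragraph*{Step 1: Truncating the edges.}
Let $m\geq2$, $\varrho\geq1$ and $\chi(x)=\prod_{i=1}^d(1-|x_i|/\varrho)_+$. In each graph integral, we multiply the factor of every edge $JJ'$ by $\chi(x_J-x_{J'})$. We claim that this changes the graph integral by at most $\delta_2(L,\varrho)R^d$, where $\delta_2(L,\varrho)\to0$ as $\varrho\to+\infty$.

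Since $\chi$ is positive-definite, $\chi(x-y)=\prsc{\eta(x)}{\eta(y)}$ for some unit vectors $\eta(x)$ in a Hilbert space. Likewise, $\frac12(1-\chi(x-y))=\prsc{\eta_+(x)}{\eta_-(y)}$, with $\eta_\pm=(1,\pm\eta)/\sqrt2$. By telescoping, the difference between the two integrals is twice a sum of graph integrals in which some legs are tensored with $\eta$ or $\eta_\pm$, and in which one distinguished edge carries the factor $\frac12(1-\chi)$.

Tensoring a leg multiplies the kernel $\prsc{X_\ell(x)}{X_\ell(y)}$ by $\chi(x-y)$ or by $\frac12(1+\chi(x-y))$. Both are Fourier transforms of probability measures. So the operator with this kernel is replaced by an average of unitary conjugates of itself, and~\eqref{eq: UI} with $t=m$ remains valid for all the new legs.

Let $X$ and $X'$ be the legs of the distinguished edge, with operators $\Theta$ and $\Theta'$. By~\eqref{eq: leg},
\begin{equation*}
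\Tr(\Theta\Theta')=\iint\prsc{X(x)}{X'(x')}^2\dx\sigma_J(x)\dx\sigma_{J'}(x')\leq CR^d\sup_{\Norm{y}\leq2L+2\omega}\int(1-\chi(x))^2g'(x+y)^2\dx x.
\end{equation*}
Write the right-hand side as $\beta^2R^d$. Then $\beta\to0$ as $\varrho\to+\infty$. Let $\Pi$ be the spectral projection of $\Theta$ on $(\beta,+\infty)$, and split
\begin{equation*}
\prsc{X}{X'}=\prsc{(\Id-\Pi)X}{X'}+\prsc{X}{\Pi X'}.
\end{equation*}
The operator of the leg $(\Id-\Pi)X$ has norm at most $\beta$, so the trace of its $m$-th power is at most $C\beta^{m-1}R^d$. The operator of the leg $\Pi X'$ is $\Pi\Theta'\Pi$. Its trace is at most $\beta^{-1}\Tr(\Theta\Theta')\leq\beta R^d$, and its eigenvalues are at most those of $\Theta'$. By~\eqref{eq: split}, the trace of its $m$-th power is at most $R^d\inf_K\big((2K)^{m-1}\beta+2^m\delta(K)\big)$.

In both terms, one leg thus satisfies $R^{-d}\Tr\Theta_\ell^m\to0$ as $\varrho\to+\infty$, uniformly in $R$ and in the shapes, while this ratio is bounded for the other legs. All the exponents in Proposition~\ref{prop: trace} are positive, so the claim follows.

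\paragraph*{Step 2: Passing to the limit.}
After both truncations, the cumulant in $I_\cJ(R)$ is replaced by a function $F_R(\ux)$. It is bounded by $C\prod_Jw_J$, and it vanishes unless $\diam\ux\leq C(L+\varrho)$, since the graphs are connected. The truncated version of $R^{-d}I_\cJ(R)$ is
\begin{equation*}
\iint F_R\big((Rx+z_a)_{a\in A}\big)\prod_{a\in A}\phi_a\Big(x+\frac{z_a}{R}\Big)\dx x\dx\uz,
\end{equation*}
where $\uz$ is now the shape of the whole tuple. The product converges to $\prod_a\phi_a$ in $L^1(\R^d)$, uniformly for bounded $\uz$. In setting~(S), the first factor is a function $F(\uz)$ of the shape only, whose $L^1$-norm is bounded uniformly in $\epsilon$. In setting~(F), it converges almost everywhere to the corresponding function $F(\uz)$ for $f$, by Remark~\ref{rem: epsilon zero} and \hyp{ScL}{q}, and dominated convergence applies. In both cases the limit is $\gamma^{L,\varrho}\int\prod_a\phi_a$, with $\gamma^{L,\varrho}=\int F$. Thus
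\begin{equation*}
\limsup_{R\to+\infty}\ \sup_\epsilon\left|R^{-d}I_\cJ(R)-\gamma^{L,\varrho}\int\prod_{a\in A}\phi_a\right|\leq\delta_1(L)+C\delta_2(L,\varrho).
\end{equation*}
Apply this to one family of test-functions such that $\int\prod_a\phi_a\neq0$. Cauchy's criterion shows that $R^{-d}I_\cJ(R)$ converges for this family, uniformly in $\epsilon$. Write the limit as $\gamma_\cJ\int\prod_a\phi_a$. Then $\limsup_{\varrho\to+\infty}\sup_\epsilon|\gamma^{L,\varrho}-\gamma_\cJ|$ tends to $0$ as $L\to+\infty$. This characterizes $\gamma_\cJ$ in terms of $f$, and gives the result for all test-functions.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm: families}]
By Proposition~\ref{prop: AGLS}.3, the cumulant $\kappa_R(\phi_1,\dots,\phi_p)$ is a finite sum of terms $I_\cJ(R)$ with $m\leq p$. In each of them, the product of the test-functions is $\phi_1\cdots\phi_p$. The upper bounds follow from Lemma~\ref{lem: upper}.1. If $s\leq2$, then \hyp{DC}{q,2} holds because $g$ is bounded. We may then take $s=2$, and Lemma~\ref{lem: convergence} applies to every term with $g'=g$.
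\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: stationary}]
If $\mu$ has a density, then $r$ tends to $0$, so we are in setting~(S) in both cases. Let $\kappa_R^\epsilon$ be the joint cumulant of the variables $\int\phi_i(x/R)G(x)\dx x$. It is the sum of the $I_\cJ(R)$ over the partitions of $\{1,\dots,p\}$. For fixed $R$, it tends to $\kappa_R(\phi_1,\dots,\phi_p)$ as $\epsilon\to0$, by Lemma~\ref{lem: moments}.

If $m=p$, then $\mu_{q_\cJ}=\mu$. So Lemmas~\ref{lem: upper}.2 and~\ref{lem: T} give, for all $\cJ$ and uniformly in $\epsilon$,
\begin{equation}
\label{eq: bound S}
|I_\cJ(R)|\leq C\cG(CR)^{p-m}R^d\Lambda^{m-1}\leq CT_p(\mu,R).
\end{equation}
This proves Item~2.

Now let $\mu\in L^p$. By Lemma~\ref{lem: T}, we have $\cG(\infty)<+\infty$ and $\mu_{q_\cJ}\in L^m$ for every $\cJ$. For $m\geq2$, this gives \hyp{Sp}{q_\cJ,m} by Lemma~\ref{lem: operators}.2. It also gives $\mu_{q_\cJ}\in L^2$, so the covariance of $j^{q_\cJ}f$ is square-integrable. By Lemma~\ref{lem: convergence}, $R^{-d}\kappa_R^\epsilon$ converges to $\gamma^\epsilon\int\prod_i\phi_i$ for some $\gamma^\epsilon$, uniformly in $\epsilon$. We can therefore exchange the limits in $R$ and $\epsilon$. This shows that $\gamma^\epsilon$ has a limit $\gamma_p(f)$ and that~\eqref{eq: limit} holds.
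\end{proof}

\section{Proof of Theorem~\ref{thm: converse}: optimality}
\label{sec: converse}

In this section we show that, beyond the threshold $\mu\in L^p$, the main contribution comes from the cycles. Since $f(x)$ is non-degenerate, each chaotic component of $G(x)$ has a limit as $\epsilon\to0$. We denote the second one by $G^{[2]}(x)$, and we let $V_R=\int_{R\cB}G^{[2]}$. By Lemma~\ref{lem: moments}, $V_R$ is the second chaotic component of $\Vol_{d-k}(Z\cap R\cB)$. Recall that, for a symmetric matrix $(a_{ij})$, the $p$-th cumulant of $\int_E\sum a_{ij}\wick{X_iX_j}$ is $2^{p-1}(p-1)!\Tr\Xi^p$, where $\Xi=\int_E\sum a_{ij}\prsc{X_i}{\cdot}X_j$.

\begin{lem}[Dominance of the second chaos]
\label{lem: second chaos}
If $\mu$ has a density and $\mu\notin L^p$, then $\kappa_{p,R}(f,\cB)$ differs from the $p$-th cumulant of $V_R$ by $o(T_p(\mu,R))$.
\end{lem}

\begin{proof}
By~\eqref{eq: bound S} and Lemma~\ref{lem: T}.3, the terms with $m<p$ are $o(T_p(\mu,R))$, uniformly in $\epsilon$. In the remaining term we let $\epsilon\to0$. Its graphs in which all the degrees equal $2$ add up to the $p$-th cumulant of $V_R$.

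Any other graph has a vertex of degree at least $4$, hence a leg $\ell$ such that $c_\ell\leq\frac14$. Write $X_\ell=X'+X''$, where $X'$ collects the frequencies at which the density of $\mu$ is at most $K$. By Lemma~\ref{lem: operators}.3, we have $\Tr\Theta(X',R\cB)^p\leq CK^{p-1}R^d$. For fixed $K$, the contribution of $X'$ is therefore $o(T_p(\mu,R))$, by Proposition~\ref{prop: trace}. On the other hand, $\Norm{X''}\leq\beta$, where $\beta\in(0,1]$ tends to $0$ as $K\to+\infty$. Applying Proposition~\ref{prop: trace} with the leg $X''/\beta$ bounds the contribution of $X''$ by $C\beta^{1-2c_\ell}T_p(\mu,R)\leq C\beta^{1/2}T_p(\mu,R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: converse}.1]
Multiplying $f$ by a constant matrix, we may assume that $f(0)$ is standard. By independence, $G^{[2]}$ is the sum of $-\frac12\gamma_1(f)\wick{\Norm{f}^2}$ and of a Wick quadratic form in $Df$. The components of $Df$ have spectral measure at most $\mu'=\Norm{\xi}^2\mu_0$. Splitting $\mu'$ at radius $\beta$ gives $T_p(\mu',R)\leq C\beta^{2p}T_p(\mu,R)+C_\beta R^d$ for all $\beta>0$. Hence $T_p(\mu',R)=o(T_p(\mu,R))$, and $T_p(\mu_0,R)\asymp T_p(\mu,R)$. By Proposition~\ref{prop: trace}, the cycles that involve $Df$ are negligible. By Lemma~\ref{lem: second chaos},
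\begin{equation*}
\kappa_{p,R}(f,\cB)=\frac{(p-1)!}{2}\big(-\gamma_1(f)\big)^p\Tr\Big(\sum_{i=1}^k\Theta(f_i,R\cB)\Big)^p+o\big(T_p(\mu,R)\big),
\end{equation*}
where the $f_i$ are the components of $f$. The trace is of order $T_p(\mu_0,R)$, by Lemma~\ref{lem: operators}.3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: converse}.2]
The condition $\mu\in L^p$ implies $\mu\in L^2$, and it is invariant under linear changes of variables. So it is sufficient, by Theorem~\ref{thm: stationary}.

For the converse, we may assume that $(f(0),\nabla f(0))$ is standard. Let $N=\nabla f(0)$. The function $G^{[2]}$ associated with $f\circ S$ is a positive multiple of $\wick{\prsc{\mathsf H_S\nabla f}{\nabla f}-f^2}$, evaluated at $Sx$, where
\begin{equation*}
\mathsf H_S=\frac{\E\big[\Norm{S^*N}(N\otimes N-\Id)\big]}{\E\Norm{S^*N}}.
\end{equation*}
If $S$ tends to $e\otimes e$ for a unit vector $e$, then so does $\mathsf H_S$. Let $e$ range over $e_1,\dots,e_d$ and $(e_1+e_2)/\sqrt2$. The corresponding quadratic forms $\prsc{e}{\xi}^2-\xi_0^2$ have no common zero in $\R^{d+1}\setminus\{0\}$. By compactness, there exist $S_0,\dots,S_d\in GL_d(\R)$ such that
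\begin{equation}
\label{eq: quadrics}
\forall\xi\in\R^d,\qquad\max_j\big|\prsc{\mathsf H_{S_j}\xi}{\xi}-1\big|\geq c(1+\Norm{\xi}^2).
\end{equation}

Let $V_{R,j}$ be the variable $V_R$ for $f\circ S_j$. Up to a positive constant, its operator $\Xi_j$ acts on $L^2(\mu_0)$ with kernel $(\prsc{\mathsf H_{S_j}\xi}{\xi'}-1)R^d\hat\one_{S_j\cB}(R(\xi-\xi'))$. Consider the cubes $Q$ of side $c'/R$, with $c'$ small. By~\eqref{eq: quadrics}, for each $Q$ there is an index $j$ such that, on $Q\times Q$, the real part of this kernel has constant sign and modulus at least $cR^d(1+\Norm{\xi}^2)$. With $e_Q=\mu_0(Q)^{-1/2}\one_Q$, we obtain $|\prsc{\Xi_je_Q}{e_Q}|\geq cR^d\mu(Q)$. Hence, for every even $n\geq2$,
\begin{equation}
\label{eq: lower}
\sum_{j=0}^d\Tr\Xi_j^n\geq\sum_{j,Q}|\prsc{\Xi_je_Q}{e_Q}|^n\geq c\,T_n(\mu,R).
\end{equation}

The variance of $V_{R,j}$ is at most $\kappa_{2,R}(f\circ S_j,\cB)=O(R^d)$. So~\eqref{eq: lower} with $n=2$ gives $\mu\in L^2$, and in particular $\mu$ has a density. If $\mu\notin L^p$, then Lemma~\ref{lem: second chaos} applies to each $f\circ S_j$. With~\eqref{eq: lower}, it gives $\sum_j\kappa_{p,R}(f\circ S_j,\cB)\geq cT_p(\mu,R)$ for large $R$. This is not $O(R^d)$, a contradiction.
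\end{proof}

\section{Proof of Theorem~\ref{thm: Berry}: the Berry field}
\label{sec: Berry}

Let $f=f_{\mathrm{Ber}}$ and $\langle x\rangle=1+\Norm{x}$. We are in setting~(S), with $g(x)\leq C\langle x\rangle^{-1/2}$, $T_m(\mu_q,R)\leq CR^{m+1}$ and $\gamma_1=\gamma_1(f)=\frac1{2\sqrt2}$. As $s=2p+5$, we have $\cG(\infty)<+\infty$, and~\eqref{eq: w} gives $\int w_J(0,z)\langle z\rangle^p\dx z\leq C$ for every pair $J$. We first discard most of the graphs, and then compute the contribution of the others.

\subsection{Negligible graphs}

By Lemma~\ref{lem: upper}.2, the partitions with $m\leq p-2$ contribute $O(R^{p-1})$, uniformly in $\epsilon$. In the other terms, we replace the polynomials attached to singletons by their limits as $\epsilon\to0$. For fixed $R$, the error vanishes with $\epsilon$. All the bounds below are uniform in $\epsilon$.

By isotropy, $G^{[2]}=\frac{\gamma_1}2(\Norm{\nabla f}^2-f^2)$. Since $\Delta f=-f$, Green's formula gives the well-known identity
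\begin{equation*}
\int_{R\cB}G^{[2]}=\frac{\gamma_1}2\int_{R\partial\cB}f\,\partial_nf,
\end{equation*}
see~\cite{NPR19}. We may therefore regard each singleton of degree $2$ as a \emph{boundary vertex}, with the length measure on $R\partial\cB$ and with legs $f$ and $\partial_nf$. As $\cB$ is Lipschitz,
\begin{equation}
\label{eq: boundary}
\sup_{x\in\R^2}\int_{R\partial\cB}\langle x-y\rangle^{-1}\dx y\leq C\log R.
\end{equation}
Hence $(\Tr\Theta_\ell^m)^{1/m}\leq(\Tr\Theta_\ell^2)^{1/2}\leq C(R\log R)^{1/2}$ at a boundary vertex, whereas $(\Tr\Theta_\ell^m)^{1/m}\leq CR^{1+1/m}$ at the other vertices. By Proposition~\ref{prop: trace}, a graph with $b$ boundary vertices contributes
\begin{equation*}
O\big(R^{m+1-b(\frac12+\frac1m)}(\log R)^{b/2}\big).
\end{equation*}
This is $o(R^p)$ if $m=p-1$ and $b\geq1$, or if $m=p$ and $b\geq2$.

Two other cases are handled by a direct estimate. Consider any graph with $n\geq2$ vertices and degrees $d_v$, and let $a_v=\min(d_v,4)/4$. For $L\geq1$, we have
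\begin{equation}
\label{eq: neighbors}
\int_{(CR\B)^n}\prod_{e=uv}\min\Big(1,\frac{L}{\langle x_u-x_v\rangle}\Big)^{1/2}\dx\ux\leq CL^nR^{2n-\sum_va_v}(\log R)^n.
\end{equation}
Indeed, sharing each edge equally between its ends bounds the integrand by $L^n\prod_v\langle x_v-x_{v'}\rangle^{-a_v}$, where $x_{v'}$ is the nearest neighbor of $x_v$. Almost everywhere, each component of the map $v\mapsto v'$ is a $2$-cycle with trees attached. We sum over such maps and integrate from the leaves. A vertex outside the $2$-cycles gives $CR^{2-a_v}$, and a $2$-cycle $\{u,v\}$ gives at most $CR^{4-a_u-a_v}\log R$.

If $m=p-1$ and $b=0$, the block with two elements has degree at least $2$, and the singletons have degree at least $4$. We apply~\eqref{eq: neighbors} with $L=\langle z\rangle$, where $(0,z)$ is the shape of the pair, and we integrate against $w_J$. If $m=p$ and $b=1$, we first integrate out the boundary vertex using~\eqref{eq: boundary} and the Cauchy--Schwarz inequality, and then apply~\eqref{eq: neighbors} with $L=1$. In both cases $n=p-1$ and $\sum_va_v\geq n-\frac12$. So the contribution is $O(R^{p-1/2}(\log R)^p)$.

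\subsection{The main term}

We are left with the connected graphs on $p$ singletons in which all the degrees are at least $4$. We rescale the variables so that $\ux\in\cB^p$. After division by $R^p$, the integrand is at most $CR^p\prod_{e=uv}\langle R(x_u-x_v)\rangle^{-1/2}$.

\paragraph*{Step 1: A dominating function.}
Start from the singletons and repeatedly merge the two closest clusters. This produces a spanning tree with edge lengths $l_1\leq\dots\leq l_{p-1}$; we set $l_0=0$. Let $n_j$ be the number of edges of the graph that join distinct clusters after $j$ mergers. These edges have length at least $l_{j+1}$, so
\begin{equation*}
\prod_{e=uv}\langle R(x_u-x_v)\rangle^{-1/2}\leq\prod_{j=1}^{p-1}\left(\frac{\langle Rl_j\rangle}{\langle Rl_{j-1}\rangle}\right)^{-n_{j-1}/2}.
\end{equation*}
We have $n_0\geq2p$. For $1\leq j\leq p-2$, at least $p-2j$ clusters are singletons, and some other cluster has an outgoing edge. Hence $n_j\geq2p-4j+1$. Thus $n_j\geq n_j^*:=(2p-(4-\frac1p)j)_+$, and $n_{p-1}^*=0$ because $p\geq3$.

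Replacing $n_j$ by $n_j^*$ increases the right-hand side, which becomes $\prod_j\langle Rl_j\rangle^{-b_j}$, with $b_j=\frac12(n^*_{j-1}-n_j^*)$. We have $0\leq b_j<2$ and $\sum_jb_j=p$. So the rescaled integrand is at most $C\prod_jl_j^{-b_j}$. Summing over the ordered spanning trees gives an integrable function on $\cB^p$ that does not depend on $R$. In particular, the graphs with more than $2p$ edges contribute $0$ in the limit, and only the $4$-regular ones remain.

\paragraph*{Step 2: Removing the oscillating terms.}
For a unit vector $\theta$, let $\mathbf v_\theta=(1,i\theta)\in\mathbb C^3$. By stationary phase, if $x-y=l\theta$ and $l\to+\infty$, then
\begin{equation*}
\E\big[j^1f(x)\otimes j^1f(y)\big]=\frac1{\sqrt{2\pi l}}\sum_\pm e^{\pm i(l-\pi/4)}\,\mathbf v_{\pm\theta}\otimes\mathbf v_{\mp\theta}+O(l^{-3/2}).
\end{equation*}
By Step~1, we may remove a small neighborhood of the diagonal and substitute the leading term for every edge. This produces terms with oscillating factors $\exp(iR\sum_{u<v}k_{uv}\Norm{x_u-x_v})$, where $k_{uv}\in\Z$ has the parity of the number of edges between $u$ and $v$.

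The phase is real-analytic on the connected set of tuples of distinct points. If some $k_{uv}$ is non-zero, the phase is not constant, since it is not differentiable across $x_u=x_v$. Its gradient is then non-zero almost everywhere, and the term tends to $0$ by the Riemann--Lebesgue Lemma. So only the graphs in which all the multiplicities are even survive. As $p\geq3$, these are the $\frac12(p-1)!$ cycles with doubled edges.

\paragraph*{Step 3: Computation of the constant.}
In the diagram formula, each vertex carries the symmetric tensor $\mathbf t=\lim_{\epsilon\to0}\E[D^4G]$, where $G$ is viewed as a function of the $1$-jet and is differentiated in the weak sense. Each double edge carries $\frac1{2!}$ times the tensor square of the covariance. The symmetric part of $\mathbf v_\theta\otimes\mathbf v_{-\theta}$ is $E_\theta=\diag(1,\theta\otimes\theta)$. Hence the non-oscillating part of a double edge of length $l$ and direction $\theta$ acts as $\frac1{2\pi l}E_\theta\otimes E_\theta$.

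Let $\cL(\Sigma)$ be the limit as $\epsilon\to0$ of $\E[G]$ when the $1$-jet has variance $\Sigma$, and let $\Sigma_0=\diag(1,\frac12\Id)$. By the heat equation, $\mathbf t(E_\theta,E_{\theta'})$ is the value of $4\partial_a\partial_b\cL(\Sigma_0+aE_\theta+bE_{\theta'})$ at $a=b=0$. The function $\cL$ is homogeneous of degree $0$. Up to a rotation, $\Sigma_0+aE_\theta+bE_{\theta'}$ is proportional to $\diag(1,\frac{1+u}2,\frac{1-u}2)$, where
\begin{equation*}
u^2=\frac{a^2+b^2+2ab\cos(2\alpha)}{(1+a+b)^2}
\end{equation*}
and $\alpha$ is the angle between $\theta$ and $\theta'$. In polar coordinates, the value of $\cL$ at this matrix is
\begin{equation*}
\frac{\gamma_1}{2\pi}\int_0^{2\pi}\sqrt{1+u\cos(2t)}\dx t=\gamma_1\Big(1-\frac{u^2}{16}+O(u^4)\Big).
\end{equation*}
Therefore $\mathbf t(E_\theta,E_{\theta'})=-\frac{\gamma_1}2\cos(2\alpha)$. Each vertex, together with the next double edge, thus contributes
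\begin{equation*}
-\frac{\gamma_1\cos(2\alpha_i)}{4\pi R\Norm{x_{i+1}-x_i}}=-\frac1{8\sqrt2\,\pi R}\,\frac{\cos(2\alpha_i)}{\Norm{x_{i+1}-x_i}}.
\end{equation*}
The rescaling produces a factor $R^{2p}$, and we obtain the limit stated in Theorem~\ref{thm: Berry}. The integral converges absolutely by Step~1, applied to a doubled cycle with $R\to+\infty$.

\paragraph*{Step 4: Positivity.}
Let $\mathbf n_\vartheta=(\cos2\vartheta,\sin2\vartheta)$ and $K(x)=\Norm{x}^{-1}\mathbf n_\vartheta\otimes\mathbf n_\vartheta$, where $\vartheta$ is the polar angle of $x$. The integral in Theorem~\ref{thm: Berry} is $\int_{\cB^p}\Tr\prod_iK(x_{i+1}-x_i)\dx\ux$. Let $u:\R^2\to\R^2$ be bounded with compact support. In polar coordinates,
\begin{equation*}
\iint\prsc{u(x)}{K(x-y)u(y)}\dx x\dx y=\int_0^\pi\int_\R\Big(\int_{\mathcal L_{\vartheta,a}}\prsc{u}{\mathbf n_\vartheta}\Big)^2\dx a\dx\vartheta,
\end{equation*}
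where $\mathcal L_{\vartheta,a}$ is the line with direction $\vartheta$ at signed distance $a$ from the origin. So $K$ is positive-definite, and this quadratic form takes a value $c_0>0$ at the unit vector $u=\Vol(\cB)^{-1/2}\one_\cB e_1$ of $L^2(\cB,\R^2)$.

Let $K_\delta$ be the convolution of $K$ with a centered Gaussian density of variance $\delta$. It is continuous and positive-definite, and $\Norm{K_\delta(x)}\leq C/\Norm{x}$. The cyclic integral of $K_\delta$ is the trace of the $p$-th power of a non-negative operator on $L^2(\cB,\R^2)$. It is therefore at least the $p$-th power of the corresponding quadratic form at $u$. Letting $\delta\to0$, dominated convergence shows that the integral in Theorem~\ref{thm: Berry} is at least $c_0^p$. This completes the proof.\qed

\end{document}
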